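\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\bf Thin distance-regular graphs and the\\ Askey-Wilson relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{{\it (\roman{enumi})}}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\newcommand{\td}{\mathsf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lc}{lc}

\begin{document}
\maketitle

\begin{abstract}
\noindent A distance-regular graph is called {\em thin} whenever, at every
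base vertex, each irreducible module of the subconstituent algebra meets
each subconstituent in dimension at most one. If the graph is also
$Q$-polynomial, then each of these modules carries a Leonard pair and so
satisfies the Askey-Wilson relations. We show that for large diameter the
$Q$-polynomial property follows from thinness. Let $\Gamma$ denote a thin
distance-regular graph with diameter at least $150$. If $\Gamma$ is not
bipartite then $\Gamma$ is $Q$-polynomial. If $\Gamma$ is bipartite then its
halved graphs are $Q$-polynomial. In particular, the conjecture of Bannai
and Ito that primitive distance-regular graphs of large diameter are
$Q$-polynomial holds for thin graphs.
\end{abstract}

\section{Introduction}

Our point of departure is the following notion.

\begin{definition}\rm \cite{LS99}
Two linear transformations $A,A^*$ of a nonzero finite-dimensional vector
space form a {\em Leonard pair} whenever each of them is represented by an
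irreducible tridiagonal matrix in a suitable eigenbasis of the other.
\end{definition}

\begin{theorem}{\rm \cite[Theorem 1.5]{TV}}\label{thm:TV}
For every Leonard pair $A,A^*$ there are scalars
$\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*$ such that
\begin{align}
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*
 &=\gamma^*A^2+\omega A+\eta I, \label{aw1}\\
A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A
 &=\gamma A^{*2}+\omega A^*+\eta^*I. \label{aw2}
\end{align}
\end{theorem}

\noindent These are the {\em Askey-Wilson relations}. Leonard pairs were
abstracted from distance-regular graphs, where they arise as follows.

For the rest of this paper $\Gamma$ denotes a distance-regular graph with
vertex set $X$, distance function $\partial$, diameter $D\ge4$, valency $k$,
and intersection numbers $a_n,b_n,c_n$. Let $A$ denote its adjacency matrix,
with eigenvalues $\theta_0>\theta_1>\cdots>\theta_D$. Let $q^h_{ij}$ denote
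the Krein parameters. For $x\in X$ let $\Gamma_n(x)$ denote the set of
vertices at distance $n$ from $x$, and let $E^*_n(x)$ denote the projection
of $\RR^X$ onto the functions supported on $\Gamma_n(x)$. The {\em
subconstituent algebra} $T(x)$ is generated by $A$ and the $E^*_n(x)$
\cite{TerI}.

\begin{definition}\rm
The graph $\Gamma$ is {\em thin} whenever $\dim E^*_n(x)W\le1$ for all
$x\in X$, all irreducible $T(x)$-modules $W$, and all $n$. It is {\em
$Q$-polynomial} whenever, after a suitable reordering of
$\theta_1,\ldots,\theta_D$, we have $q^1_{ij}=0$ for $|i-j|>1$ and
$q^1_{ij}\ne0$ for $|i-j|=1$.
\end{definition}

\noindent Suppose $\Gamma$ has both properties. Then $A$ and the dual
adjacency matrix $A^*$ act on each irreducible $T(x)$-module as a Leonard
pair \cite{TerI,Cerzo}. The Hamming, Johnson, Grassmann and dual polar graphs
are examples \cite{TerIII}. Thinness supplies one of the two tridiagonal
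matrices, and the $Q$-polynomial property supplies the other. Our main
result says that the second comes for free.

\begin{theorem}\label{thm:main}
Assume $\Gamma$ is thin and $D\ge150$. Then the following (i)--(iii) hold.
\begin{enumerate}
\item If $a_1\neq0$, then $\Gamma$ is $Q$-polynomial with respect to the
ordering $\theta_0>\theta_1>\cdots>\theta_D$.
\item If $a_1=0$ and $\Gamma$ is not bipartite, then $\Gamma$ is
$Q$-polynomial.
\item If $\Gamma$ is bipartite, then its halved graphs are $Q$-polynomial.
\end{enumerate}
\end{theorem}

\noindent Combining this with Theorem \ref{thm:TV} we obtain the following.

\begin{corollary}
Assume $\Gamma$ is thin, not bipartite, and $D\ge150$. Then for $x\in X$
there is a linear combination $A^*$ of the $E^*_n(x)$ such that on every
irreducible $T(x)$-module, $A,A^*$ act as a Leonard pair and satisfy
relations of the form {\rm(\ref{aw1}), (\ref{aw2})}.
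\end{corollary}

\noindent We comment on earlier work. Bannai and Ito conjectured that every
primitive distance-regular graph of sufficiently large diameter is
$Q$-polynomial \cite{BI}; see also \cite{DKT}. Theorem \ref{thm:main} proves
this for thin graphs. It says nothing about graphs that are not thin. As far
as we know, the question of whether thinness forces the $Q$-polynomial
property goes back to Terwilliger \cite{TerIII,Notes}. For thin graphs not
assumed to be $Q$-polynomial, Collins bounded the girth \cite{Collins}, and
Dickie and Terwilliger showed that $a_1=0$ implies $a_2=\cdots=a_{D-1}=0$
\cite{DT}. Thin modules with small endpoint are described in
\cite{Ter02,MT}. The idea of comparing thin modules at adjacent vertices
through their spectral measures, which underlies Lemma \ref{lem:move}, is
from Terwilliger's lecture notes \cite{Notes}. The last step in our proof of
part {\it (i)} adapts the method of \cite{TV}.

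\medskip
\noindent The paper is organized as follows. Almost all of the work concerns
part {\it (i)}. In Section 3 we show that moving the base vertex along an
edge changes the spectral measure of a module by a rational factor with two
zeros and poles in all. We call the move good whenever these lie outside the
spectrum of the module. In Section 4 we show that good moves force Krein
parameters to vanish. In Sections 5--7 we show that if $a_1\ne0$, then every
move involving a module of dimension at least $50$ is good. In Section 8 we
prove Theorem \ref{thm:main}.

\section{Preliminaries}

We use the following standard facts \cite{BI,BCN,TerI}. Let $A_n$ denote the
$n$th distance matrix and let $k_n=|\Gamma_n(x)|$. Let $E_\theta$ denote the
primitive idempotent of $A$ for the eigenvalue $\theta$. It is a positive
multiple of $\sum_n\sigma_n(\theta)A_n$, where the {\em cosine sequence}
$\sigma(\theta)$ satisfies $\sigma_0(\theta)=1$ and
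\begin{equation}\label{eq:cos}
c_n\sigma_{n-1}(\theta)+a_n\sigma_n(\theta)+b_n\sigma_{n+1}(\theta)
=\theta\,\sigma_n(\theta),\qquad 0\le n\le D.
\end{equation}
The sequence $\sigma(\theta_1)$ is strictly decreasing, and
$(-1)^n\sigma_n(\theta_D)>0$. The Krein parameter $q^h_{ij}$ is a positive
multiple of $\sum_nk_n\sigma_n(\theta_h)\sigma_n(\theta_i)\sigma_n(\theta_j)$.
Put $A_h^*(x)=\sum_n\sigma_n(\theta_h)E^*_n(x)$. Then
\begin{equation}\label{eq:krein}
E_{\theta_i}A^*_h(x)E_{\theta_j}=0\quad\mbox{if and only if}\quad q^h_{ij}=0.
\end{equation}
We abbreviate $\sigma_n=\sigma_n(\theta_1)$ and $A^*(x)=A_1^*(x)$. By
(\ref{eq:cos}),
\begin{equation}\label{eq:avg}
\sum_{y\sim x}A^*(y)=\theta_1A^*(x),\qquad x\in X.
\end{equation}

We also need some notation for Jacobi matrices. Let $m$ denote a probability
measure with finite support $S\subseteq\RR$, and let $r$ denote an integer.
We call $r,r+1,\ldots,r+|S|-1$ the {\em levels}. A level $n$ is {\em inner}
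whenever $n-2$ and $n+2$ are levels. For a level $n$ let $p_n$ denote the
orthonormal polynomial for $m$ of degree $n-r$ with positive leading
coefficient. The functions $e_n=\sqrt m\,p_n$ form an orthonormal basis of
$\RR^S$; we extend them by zero outside $S$. Multiplication by the variable
$\theta$ acts as a Jacobi matrix $J$:
\[
Je_n=\beta_{n-1}e_{n-1}+\alpha_ne_n+\beta_ne_{n+1},
\]
where $\beta_n>0$ when $n,n+1$ are levels. The zeros of $p_{n+1}$ are the
eigenvalues of the principal block of $J$ on the levels $\le n$. We use the
interlacing and Sturm sign properties of these polynomials freely. For
$G=g_2\theta^2+g_1\theta+g_0$ we write $\lc(G)=g_2$. We have
\begin{align}
\ip{G(J)e_{n-1}}{e_{n+1}}&=g_2\beta_{n-1}\beta_n,\label{eq:G2}\\
\ip{G(J)e_n}{e_{n+1}}&=\beta_n\bigl(g_2(\alpha_n+\alpha_{n+1})+g_1\bigr),
\label{eq:G1}\\
\ip{G(J)e_n}{e_n}&=G(\alpha_n)+g_2(\beta_{n-1}^2+\beta_n^2).\label{eq:G0}
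\end{align}

\begin{lemma}\label{lem:pos}
Let $\theta'<\theta''$ denote consecutive points of $S$, and let $(s_n)$
denote a strictly decreasing sequence. Then
$\sum_ns_ne_n(\theta')e_n(\theta'')>0$.
\end{lemma}
\proof Put $R_n(\theta)=\sum_{i\le n}p_i(\theta)p_i(\theta'')$. At the last
level $R_n(\theta')=0$. Summing by parts, it suffices to show
$R_n(\theta')>0$ at every other level. Suppose this fails. Since
$R_n(\theta'')>0$ we have $R_n=(\theta-\xi)h$ with
$\theta'\le\xi<\theta''$. The reproducing property of $R_n$, applied to
$(\theta-\theta'')h$, gives
$\int(\theta-\xi)(\theta-\theta'')h^2\,dm=0$. The integrand is nonnegative
on $S$, and it is a nonzero polynomial of degree less than $|S|$. This is a
contradiction. \qed

\section{General setting}

From now on we assume $\Gamma$ is thin. On a thin irreducible module the
generators of $T(x)$ are represented by real matrices, so we may work over
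$\RR$. For each $x$ the space $\RR^X$ is an orthogonal direct sum of
irreducible $T(x)$-modules.

\begin{definition}\label{def:type}\rm
Let $W$ denote an irreducible $T(x)$-module. Its {\em endpoint} is the least
$r$ such that $E_r^*(x)W\ne0$. Pick a unit vector $w\in E^*_r(x)W$ and put
$m(\theta)=\|E_\theta w\|^2$. We call $\ta=(r,m)$ the {\em type} of $W$, and
we write $r_\ta,m_\ta,S_\ta,J_\ta,e^\ta_n$ for the associated data from
Section 2. We have $W=\RR[A]w$, and we identify $W$ with $\RR^{S_\ta}$ so
that $A$ acts as $J_\ta$ and $e_n^\ta$ spans $E_n^*(x)W$. Let $\Pi^x_\ta$
denote the orthogonal projection onto the sum of the irreducible
$T(x)$-modules of type $\ta$.
\end{definition}

\noindent The module with endpoint $0$ is called {\em primary}. Its type
does not depend on $x$, and its support consists of all the eigenvalues.

Let $x\sim y$, and let $W,W'$ denote irreducible modules for $T(x),T(y)$ with
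types $\ta,\tb$. Assume $W,W'$ are not orthogonal. We call this situation a
{\em move} from $\ta$ to $\tb$. The orthogonal projections $W\to W'$ and
$W'\to W$ commute with $A$. Therefore both are given by multiplication by
one function $u$, supported on $S_\ta\cap S_\tb$.

\begin{lemma}\label{lem:move}
With the above notation, the following (i)--(iii) hold.
\begin{enumerate}
\item There are nonzero real polynomials $g,g'$ of degrees at most
$r_\tb-r_\ta+1$ and $r_\ta-r_\tb+1$ such that
$gm_\ta=g'm_\tb=u\sqrt{m_\ta m_\tb}$.
\item Put $G=gg'$. Then $u^2=G$ on $S_\ta\cup S_\tb$. If $\ta=\tb$ then
$u=g$ on $S_\ta$.
\item We have $ue^\ta_n=u_-(n)e^\tb_{n-1}+u_0(n)e^\tb_n+u_+(n)e^\tb_{n+1}$
for some scalars $u_\pm(n),u_0(n)$. The first levels of $\ta,\tb$ differ by
at most one, and so do the last levels. If $n\pm1$ are levels of $\tb$ then
$u_-(n)u_+(n)=\lc(G)\beta^\tb_{n-1}\beta^\tb_n$.
\end{enumerate}
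\end{lemma}
\proof Since $|\partial(x,z)-\partial(y,z)|\le1$ for $z\in X$, the
projections change the level by at most one. The first basis vector of a
module generates it under $A$, and so does the last one. Hence these vectors
have nonzero projections. This gives the first two claims in {\it (iii)}.
The projection of $e^\tb_{r_\tb}$ lies in the levels $\le r_\tb+1$ of $W$, so
it equals $g(J_\ta)e^\ta_{r_\ta}$ with $g$ as stated. Thus
$u\sqrt{m_\tb}=g\sqrt{m_\ta}$, and similarly $u\sqrt{m_\ta}=g'\sqrt{m_\tb}$.
This gives {\it (i)} and {\it (ii)}. The last claim follows from {\it (ii)}
and (\ref{eq:G2}). \qed

\noindent A coefficient $u_\delta(n)$ which refers to a missing level is
taken to be zero. We view $g,g'$ as binary forms whose degrees are the
bounds in {\it (i)}. Thus $G$ has two roots in $\mathbb C\cup\{\infty\}$,
which we call the {\em roots} of the move. A point lying in just one of
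$S_\ta,S_\tb$ is a root. We call two types {\em adjacent} whenever they are
distinct and joined by a move.

\begin{lemma}\label{lem:descent}
Each type $\ta$ with $r_\ta\ge1$ is adjacent to a type $\tb$ such that
$r_\tb=r_\ta-1$ and $S_\ta\subseteq S_\tb$.
\end{lemma}
\proof With reference to Definition \ref{def:type}, pick $z$ with
$w(z)\ne0$, and pick $y\sim x$ with $\partial(y,z)=r_\ta-1$. Then $w$ is not
orthogonal to some irreducible $T(y)$-module with endpoint at most
$r_\ta-1$. Now apply Lemma \ref{lem:move}; here $g$ is constant. \qed

\noindent For a chain of moves from $\ta$ to $\tc$, let $g$ (resp. $g'$)
denote the product of the forms $g$ (resp. $g'$) of its moves. Then
$gm_\ta=g'm_\tc$. The roots of the chain are the roots of $gg'$, counted with
multiplicity.

\begin{lemma}\label{lem:Z}
Suppose $|S_\ta|\ge9$, and consider the chains of at most two moves from
$\ta$ to $\tc$. If such a chain exists, then there is a multiset
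$Z(\ta,\tc)$ for which the following (i)--(iii) hold.
\begin{enumerate}
\item The roots of each chain include $Z(\ta,\tc)$.
\item Any two chains whose roots are exactly $Z(\ta,\tc)$ have the same pair
$(g,g')$, up to a scalar.
\item The roots are exactly $Z(\ta,\tc)$ if the chain consists of one move
between distinct types, or of two such moves with no common root.
\end{enumerate}
\end{lemma}
\proof For two chains, $g_1g_2'-g_2g_1'$ has degree at most $4$ and vanishes
on $S_\ta\cap S_\tc$, which has at least five points. So the fraction $g/g'$
does not depend on the chain. Write it as $\hat g/\hat g'$ in lowest terms.
Let $h_0$ denote the product of the factors $\theta-\theta_i$ over the
eigenvalues $\theta_i$ at which $\hat gm_\ta\ne\hat g'm_\tc$. Every chain
has $(g,g')=hh_0(\hat g,\hat g')$ for some form $h$. Let $Z(\ta,\tc)$ consist
of the roots of $h_0^2\hat g\hat g'$. We now have {\it (i)} and {\it (ii)}.

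Concerning {\it (iii)}, a common root $\xi$ of $g,g'$ is a common root of the
two forms of a single move. The types in this move have the same endpoint,
and their measures are proportional away from $\xi$. They are distinct, so
the proportionality fails at $\xi$. The other move, if any, does not have
the root $\xi$. Hence $\hat gm_\ta\ne\hat g'm_\tc$ at $\xi$, so $\xi$ is a
root of $h_0$. It follows that $h$ is constant. \qed

\noindent In particular, for adjacent $\ta,\tb$ with $|S_\ta|\ge9$, the
function $u$ is determined by $\ta,\tb$ up to a scalar. We fix one such
function $u^{\ta\tb}=u^{\tb\ta}$, and write $G^{\ta\tb}$ and
$u^{\ta\tb}_\delta(n)$ for the associated data.

\begin{definition}\label{def:good}\rm
Let $\ta,\tb$ denote adjacent types with $|S_\ta|\ge9$. Let $I$ denote the
open interval between the least and greatest points of $S_\ta\cap S_\tb$.
A move between $\ta,\tb$ is {\em good} whenever both roots lie in
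$(\RR\cup\{\infty\})\setminus I$, and {\em bad} otherwise.
\end{definition}

\noindent Recall that $G\ge0$ on $S_\ta\cup S_\tb$. By Lemma
\ref{lem:move}{\it (i)}, a root which lies in $S_\ta\cap S_\tb$ is a double
root. Consequently the roots of a bad move are either nonreal or both in
$I$. In either case $\lc(G)>0$, and $S_\ta,S_\tb$ have the same least and
greatest points. If the roots are real, then no point of $S_\ta\cup S_\tb$
lies strictly between them.

We call a bad move {\em high} (resp. {\em low}) whenever its roots are real
and exactly one point of $S_\ta\cap S_\tb$ is strictly above (resp. below)
both of them. We call the remaining bad moves {\em central}.

\section{Good moves and the Krein parameters}

By an {\em interval} we mean a set of consecutive eigenvalues of $\Gamma$.
For a type $\ta$ define
\[
f_{ij}(\ta)=\sum_n\sigma_n\,e_n^\ta(\theta_i)\,e_n^\ta(\theta_j).
\]
These are the entries of $A^*(x)$, on a module of type $\ta$, in the
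eigenbasis of $A$. For the primary type, $f_{ij}$ is a positive multiple of
$q^1_{ij}$. By Lemma \ref{lem:pos},
\begin{equation}\label{eq:fpos}
f_{l,l+1}(\ta)>0\qquad\mbox{whenever }\theta_l,\theta_{l+1}\in S_\ta.
\end{equation}
In particular $q^1_{l,l+1}\neq0$ for $0\le l<D$.

\begin{proposition}\label{prop:compare}
Let $j\ge i+2$, and let $\mathcal S$ denote the set of types whose support
contains $\theta_i$ and $\theta_j$. Assume that for each $\ta\in\mathcal S$,
the support $S_\ta$ is an interval with at least nine points and $\ta$ occurs
in no bad move. Then $q^1_{ij}=0$.
\end{proposition}
\proof At each vertex fix an orthogonal decomposition of $\RR^X$ into
irreducible modules. Let $N(\ta)$ denote the total number of summands of type
$\ta$. Define a symmetric matrix $K_{ij}$, indexed by the types, by
\[
K_{ij}(\ta,\tb)=\sum u(\theta_i)u(\theta_j).
\]
The sum is over all ordered pairs $x\sim y$, all summands of type $\ta$ at
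$x$, and all summands of type $\tb$ at $y$. We take the
$(\theta_i,\theta_j)$-entry of (\ref{eq:avg}) on each summand of type $\ta$,
and add. For all indices $i,j$ this gives
\begin{equation}\label{eq:eigen}
\sum_\tb K_{ij}(\ta,\tb)f_{ij}(\tb)=\theta_1N(\ta)f_{ij}(\ta).
\end{equation}

Suppose $q^1_{ij}\ne0$ and put $F=|f_{ij}|$. Then $F$ is supported on
$\mathcal S$ and positive at the primary type. Write
$\|F\|^2=\sum_\ta N(\ta)F(\ta)^2$. For a good move, $G$ is a product of two
polynomials of degree at most one which are nonnegative on $I$. So on
$S_\ta\cap S_\tb$ the function $u$ agrees, up to an overall sign, with the
concave function $\sqrt G$. In particular, in the rows indexed by
$\mathcal S$ the off-diagonal entries of all the matrices $K$ are nonnegative.
By this and (\ref{eq:eigen}),
\begin{equation}\label{eq:lower}
F^tK_{ij}F\ge\theta_1\|F\|^2.
\end{equation}
For $i\le l<j$ the function $h=f_{l,l+1}$ is nonnegative, and positive on
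$\mathcal S$, by (\ref{eq:fpos}). For $\ta,\tb\in\mathcal S$ we have
$2F(\ta)F(\tb)\le F(\ta)^2h(\tb)/h(\ta)+F(\tb)^2h(\ta)/h(\tb)$. Applying
(\ref{eq:eigen}) to $h$ we find
\begin{equation}\label{eq:upper}
F^tK_{l,l+1}F\le\theta_1\|F\|^2,\qquad i\le l<j.
\end{equation}

Now let $i<l<j$ and write $\theta_l=(1-s)\theta_i+s\theta_j$, so that
$0<s<1$. Abbreviate $u_i=u(\theta_i)$. If $u$ is nonnegative and concave, or
if $u$ is a polynomial of degree at most one, then
\begin{equation}\label{eq:concave}
s\,u_iu_l+(1-s)\,u_lu_j\ \ge\ u_iu_j+s(1-s)(u_i-u_j)^2.
\end{equation}
This covers every move within $\mathcal S$. Hence
$K_{ij}\le sK_{il}+(1-s)K_{lj}$ entrywise on $\mathcal S\times\mathcal S$.
The inequality is strict at the diagonal entry for the primary type, since
there $u=\pm\theta/k$. Repeating the step, we find that $F^tK_{ij}F$ is
strictly less than a convex combination of the numbers $F^tK_{l,l+1}F$. This
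contradicts (\ref{eq:lower}), (\ref{eq:upper}). \qed

\section{The local graphs}

For $x\in X$ let $\Delta=\Delta_x$ denote the adjacency matrix of the graph
induced on $\Gamma_1(x)$. For $t\in\Gamma_n(x)$ let $C(t),M(t),B(t)$ denote
the sets of neighbors of $x$ at distance $n-1,n,n+1$ from $t$. We write
$\one_C,\one_M,\one_B$ for their characteristic vectors, and $\one$ for the
all-ones vector. The first lemma collects some facts about endpoint one;
compare \cite{TerIII,Ter02}.

\begin{lemma}\label{lem:one}
The following (i)--(iv) hold.
\begin{enumerate}
\item Let $1\le n<D$, and let $v\perp\one$ range over the eigenvectors with
eigenvalue $\eta$ of the matrices $\Delta_x$. If $\eta\ne-1$, then there is a
scalar $\varphi_n(\eta)$, with the sign of $-1-\eta$, such that
$\ip v{\one_B}=\varphi_n(\eta)\ip v{\one_C}$ for all $x,v$ and
$t\in\Gamma_n(x)$. If $\eta=-1$, then one of $\ip v{\one_B}$, $\ip v{\one_C}$
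vanishes for all $x,v,t$.
\item Put $\rho(\eta)=-\eta^2+(a_1-c_2)\eta+k-c_2$. For $t\in\Gamma_2(x)$ the
vector $\rho(\Delta)\one_B+b_2(\Delta+I)\one_C$ is a multiple of $\one$, by a
scalar independent of $x,t$.
\item The complement of the graph induced on $\Gamma_1(x)$ is connected.
\item $|C(t)\cap B(t')|=|B(t)\cap C(t')|$ for $t,t'\in\Gamma_2(x)$.
\end{enumerate}
\end{lemma}
\proof {\it (i)} View $v$ as an element of $E^*_1(x)\RR^X$. The vectors
$E_1^*(x)A_hv$ for $h=0,1,2,\ldots$ are $v,\eta v,-(1+\eta)v,0,\ldots$\ .
So all irreducible components of $v$ have one type, and this type depends
only on $\eta$. Hence $E^*_n(x)A_{n-1}v$ and $E^*_n(x)A_{n+1}v$ satisfy a
linear dependency which depends only on $n,\eta$. Their values at $t$ are
$\ip v{\one_C}$ and $\ip v{\one_B}$. Their inner product is
\[
\ip{A_{n-1}v}{A_{n+1}v}=-(1+\eta)\,p^2_{n-1,n+1}\|v\|^2,
\]
and the intersection number $p^2_{n-1,n+1}$ is positive. The claim follows.

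\noindent {\it (ii)} For $n=2$ we have $p^2_{13}=b_2$ and
$\|E_2^*(x)Av\|^2=\rho(\eta)\|v\|^2$. So the given vector is orthogonal to
every eigenvector $v\perp\one$. The scalar is found by summing the entries.

\noindent {\it (iii)} Otherwise $\eta=a_1-k$ occurs in {\it (i)}. But then
$\rho(\eta)=-b_1(k-c_2)$ is negative.

\noindent {\it (iv)} The matrix $E^*_2(x)AE^*_1(x)A_3E^*_2(x)$ is symmetric,
since on each irreducible module it is a multiple of $E_2^*(x)$. \qed

\begin{lemma}\label{lem:closure}
For $n\ge0$ there are scalars $d_n,\ell_n$ and a function $F_n$ on the
unordered triangles of $\Gamma$ such that for $x\in X$ and
$y,z\in\Gamma_1(x)$,
\[
\Delta_x^n(y,z)=\begin{cases}d_n&\mbox{if }y=z,\\
F_n(x,y,z)&\mbox{if }y\sim z,\\ \ell_n&\mbox{if }\partial(y,z)=2.\end{cases}
\]
\end{lemma}
\proof The cases $n=0,1$ are clear. Let $n\ge1$ and assume the result up to
$n$. For $y\sim x$ put
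\[
\Sigma(x,y;z)=\sum_{s\,\sim\,x,y,z}\bigl(F_n(x,y,s)-\ell_n\bigr),
\]
and note that this is symmetric in $x,y$. The diagonal entries of
$\Delta_x^{n+1}$ equal $a_1^n-d_n-b_1\ell_n$. For a triangle $x,y,z$ we have
$\Delta^{n+1}_x(y,z)=d_n+(a_1-1)\ell_n+\Sigma(x,y;z)$. This is symmetric in
$x,y$ and in $y,z$, so it defines $F_{n+1}$. For a geodesic $z,x,y$ put
\[
H(z,x,y)=\Delta_x^{n+1}(z,y)=a_1\ell_n+\Sigma(x,y;z).
\]
It remains to show that $H$ is constant.

Consider a geodesic $x,y,t$. We apply $\Delta_x^{n-1}$ to the vector in Lemma
\ref{lem:one}{\it (ii)} and take the $y$-entry. Observe that
$(\Delta_x^n\one_C)(y)=d_n+(c_2-1)\ell_n+\Sigma(x,y;t)$ differs from
$H(x,y,t)$ by a constant. In the same way $(\Delta_x^{n-1}\one_C)(y)$ is
constant. So is $(\Delta_x^h\one_B)(y)=b_2\ell_h$ for $h\le n$. Therefore
\[
H(x,y,t)-b_2^{-1}\sum_{z\in B(t)}H(z,x,y)
\]
is constant. A geodesic of length two has $b_2$ extensions at each end, so
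summing over all $x,y,t$ shows that the constant is $0$. Expanding the
square, we find that $(H(z,x,y)-H(x,y,t))^2$ sums to zero over the geodesics
$z,x,y,t$. Thus
\begin{equation}\label{eq:shift}
H(z,x,y)=H(x,y,t)\qquad\mbox{for every geodesic }z,x,y,t.
\end{equation}

Fix $x$ and $t\in\Gamma_2(x)$. For $z\in B(t)$ and $y\in C(t)$, the value
$H(z,x,y)$ is independent of $z$ by (\ref{eq:shift}). It is also independent
of $y$. To see this, pick $t'\sim z$ with $\partial(t,t')=4$, and note that
$z\in C(t')$ and $C(t)\subseteq B(t')$.

Now let $z,x,y$ and $z',x,y$ denote geodesics. Pick $t,t'\in\Gamma_2(x)$ with
$y\in C(t)$, $z\in B(t)$, $z'\in C(t')$, $y\in B(t')$. By Lemma
\ref{lem:one}{\it (iv)} there exists $z''\in B(t)\cap C(t')$. Hence
$H(z,x,y)=H(z'',x,y)=H(z',x,y)$. By Lemma \ref{lem:one}{\it (iii)}, the
function $H$ depends only on the middle vertex. By (\ref{eq:shift}) it is
constant. \qed

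\noindent The next lemma is the only consequence of $a_1\neq0$ that we shall
use.

\begin{lemma}\label{lem:weight}
Assume $a_1\ne0$. There are matrices $F_x$ indexed by $\Gamma_1(x)$, and
scalars $\kappa_n,\kappa_n'$ $(1\le n<D)$, such that the following
(i)--(iii) hold.
\begin{enumerate}
\item $F_x(y,z)=0$ whenever $\partial(y,z)=2$.
\item For $x\in X$ and $t\in\Gamma_n(x)$, the vector $F_x\one_M$ equals
$\kappa_n$ on $C(t)$ and $\kappa'_n$ on $B(t)$.
\item The equation $\kappa_n=\kappa_n'$ does not hold for two consecutive $n$.
\end{enumerate}
\end{lemma}
\proof By Lemma \ref{lem:closure} the spectrum of $\Delta_x$ is independent
of $x$. Let $\eta\le-1$ denote the least eigenvalue and $L_x$ the projection
onto its eigenspace. Then $L_x$ has a constant diagonal $\epsilon>0$, and a
constant entry $\ell$ at the pairs at distance two. From $L_x\one=0$ we find
$\ell=-(1+\eta)\epsilon/b_1$. Obtain $F_x$ by subtracting $\ell$ from each
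entry of $L_x$. Then {\it (i)} holds, $F_x$ has row sums $-\ell k$, and
$F_x(y,z)=F_y(x,z)$ for each triangle $x,y,z$.

For $t\in\Gamma_n(x)$ let $\pi_n$ denote an entry of $F_x\one_C$ on $C(t)$,
and let $\pi_n'$ denote an entry of $F_x\one_B$ on $B(t)$. No edges join $C(t)$
to $B(t)$, so the corresponding entries of $F_x\one_M$ are $-\ell k-\pi_n$ and
$-\ell k-\pi'_n$. Let $y\in B(t)$, and sum $F_x(y,z)$ over the common
neighbors $z$ of $x,y$ at distance $n$ from $t$. Computed from $x$, the sum
is $-\ell k-\pi_n'$. Computed from $y$, it is $\pi_{n+1}-(\epsilon-\ell)$.
So these two entries satisfy
\begin{equation}\label{eq:pi}
\pi_n'+\pi_{n+1}=\epsilon\bigl(1+(1+\eta)(k+1)/b_1\bigr).
\end{equation}
The right side is nonzero, because $-1-b_1/(k+1)$ is not an algebraic
integer.

First assume $\eta<-1$, and put $\varphi=\varphi_n(\eta)>0$. Then
$L_x\one_B=\varphi L_x\one_C$, which gives $\pi_n'=\ell(\varphi c_n-b_n)$ and
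$\pi_n=-\pi_n'/\varphi$. We now have {\it (ii)}. Moreover $\pi_n=\pi_n'$ only
if both vanish, so {\it (iii)} follows from (\ref{eq:pi}).

Next assume $\eta=-1$, so that $\ell=0$ and $\pi_1=\epsilon$. If
$\pi_n=\epsilon$ then $\pi_n'=0$ by Lemma \ref{lem:one}{\it (i)}, and then
$\pi_{n+1}=\epsilon$ by (\ref{eq:pi}). So {\it (ii)}, {\it (iii)} hold by
induction. \qed

\section{Central moves}

The projections $E^*_n(x)$ and $E^*_{n'}(y)$ commute. In this section and the
next, we use this fact to rule out bad moves.

Let $\ta$ be adjacent to $\tb$ and to $\tc$. We say that $Z(\ta,\tb)$ and
$Z(\ta,\tc)$ are {\em separated} whenever they are disjoint and the following
holds: if $\xi\in Z(\ta,\tb)$ and $\zeta\in Z(\ta,\tc)$ lie on the circle
$\RR\cup\{\infty\}$, then both open arcs between them meet $S_\tb$.

\begin{lemma}\label{lem:square}
Assume $|S_\ta|\ge30$, and that $Z(\ta,\tb)$, $Z(\ta,\tc)$ are separated.
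Then the following (i), (ii) hold.
\begin{enumerate}
\item No move joins $\tb$ and $\tc$. Apart from $\ta$, at most one type $\td$
is adjacent to both. It satisfies $Z(\td,\tb)=Z(\ta,\tc)$ and
$Z(\td,\tc)=Z(\ta,\tb)$.
\item Suppose $\Pi^x_\tc\Pi^y_\ta\Pi^x_\tb\ne0$ for some $x\sim y$. Then there
is a scalar $\lambda$ such that for all $n$ and all distinct
$\delta,\varepsilon\in\{-,0,+\}$,
\begin{equation}\label{eq:square}
u^{\ta\tc}_\varepsilon(n)\,u^{\ta\tb}_\delta(n)
=\lambda\,u^{\td\tc}_\varepsilon(n)\,u^{\td\tb}_\delta(n).
\end{equation}
If $\td$ does not exist, the right side is read as zero.
\end{enumerate}
\end{lemma}
\proof {\it (i)} By Lemma \ref{lem:Z}, the multiset $Z(\tb,\tc)$ is the union
of $Z(\ta,\tb)$ and $Z(\ta,\tc)$. It has four elements, so no move joins
$\tb,\tc$. Let $\td$ be adjacent to both. Then $Z(\tb,\td)$ and $Z(\td,\tc)$
partition $Z(\tb,\tc)$. The polynomial $G^{\tb\td}$ is real and nonnegative on
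$S_\tb$. By separation it cannot have one root in each of $Z(\ta,\tb)$,
$Z(\ta,\tc)$. So there are two possible partitions.

We show that the partition determines $\td$. By Lemma \ref{lem:Z}{\it (ii)}
it determines the forms of both moves up to scalars, and hence $r_\td$. It
follows that $m_\td$ is determined up to a factor outside $Z(\tb,\td)$, and
also outside $Z(\td,\tc)$. These two sets are disjoint and $m_\td$ has total
mass one, so $m_\td$ is determined. One of the partitions gives $\td=\ta$.

\noindent {\it (ii)} Pick irreducible $T(x)$-modules $W,W'$ of types $\tb,\tc$
such that $\Pi^y_\ta W$ is not orthogonal to $W'$. Consider the map $W\to W'$
given by $E_n^*(y)$ followed by projection. We expand $E_n^*(y)$ over the
irreducible $T(y)$-modules; by {\it (i)} only the types $\ta,\td$ contribute.
So the entry from level $n+\delta$ to level $n+\varepsilon$ is
\[
\mu\,u^{\ta\tc}_\varepsilon(n)u^{\ta\tb}_\delta(n)
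+\mu'\,u^{\td\tc}_\varepsilon(n)u^{\td\tb}_\delta(n),
\]
where $\mu\ne0$ and $\mu'$ are independent of $n$. The map commutes with the
projections $E^*_{n'}(x)$, so this entry vanishes for $\delta\ne\varepsilon$.
\qed

\begin{lemma}\label{lem:middle}
Consider a central move between $\ta,\tb$ with $|S_\ta|\ge30$. Then
$u_0^{\ta\tb}(n)=0$ at every inner level $n$ of $\ta$. If the roots are real,
then $S_\ta\cap S_\tb$ has at least eight points strictly above them and at
least eight strictly below them.
\end{lemma}
\proof Pick $x\sim y$ and an irreducible $T(x)$-module $W$ of type $\tb$ with
$\Pi_\ta^yW\ne0$. The projections of $W$ to the $T(y)$-modules of type $\ta$
are proportional. So $\Pi^y_\ta W$ lies in a single irreducible $T(y)$-module
$U$. Project $U$ onto the summands of an irreducible decomposition for
$T(x)$. The polynomials $G$ of the resulting moves add up to $1$ on $S_\ta$,
and hence identically. One of them has $\lc(G)>0$, so another has
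$\lc(G)<0$.

Let $\tc$ denote the type reached by this last move. Then $\tc\ne\ta$ by
Lemma \ref{lem:move}{\it (ii)}, and $\Pi^x_\tc\Pi^y_\ta\Pi^x_\tb\ne0$. One
root of $G^{\ta\tc}$ is at least $\max S_\ta$ and the other is at most
$\min S_\ta$. Since the given move is central, $Z(\ta,\tb)$ and $Z(\ta,\tc)$
are separated.

Let $n$ be inner. Multiplying the equations (\ref{eq:square}) for $\delta=0$
and $\varepsilon=\pm$ we get
\[
u_-^{\ta\tc}(n)\,u_+^{\ta\tc}(n)\,u_0^{\ta\tb}(n)^2
=\lambda^2\,u_-^{\td\tc}(n)\,u_+^{\td\tc}(n)\,u_0^{\td\tb}(n)^2.
\]
If $\td$ exists, then $G^{\td\tc}$ is a positive multiple of $G^{\ta\tb}$. So
by Lemma \ref{lem:move}{\it (iii)} the right side is nonnegative, while
$u_-^{\ta\tc}(n)u_+^{\ta\tc}(n)<0$. Therefore $u_0^{\ta\tb}(n)=0$.

Assume the roots $\xi,\xi'$ are real. For consecutive inner levels $n,n+1$
the vectors $u^{\ta\tb}e^\ta_n$ and $u^{\ta\tb}e^\ta_{n+1}$ are now orthogonal.
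By (\ref{eq:G1}) we have $\alpha^\ta_n+\alpha^\ta_{n+1}=\xi+\xi'$. So the
block of $J_\ta$ on these two levels has an eigenvalue strictly on each side
of $(\xi+\xi')/2$. Among the $26$ or more inner levels we can place nine such
blocks with gaps between them. By interlacing, $S_\ta$ has at least nine
points on each side of $(\xi+\xi')/2$. None is strictly between the roots,
and the last claim follows. \qed

\begin{proposition}\label{prop:central}
Assume $a_1\ne0$. Then no central move involves a type $\ta$ with
$|S_\ta|\ge32$.
\end{proposition}
\proof Suppose such a move is given by modules $W,W'$ at $x,y$, with types
$\ta,\tb$ and bases $w_n,w_n'$ as in Definition \ref{def:type}. Let $z$ denote
a common neighbor of $x,y$. Let $U$ denote an irreducible $T(z)$-module which
is orthogonal to neither $W$ nor $W'$, and let $\td$ denote its type.

We claim that if $\td\ne\tb$, then the move between $\tb,\td$ is central. If
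$Z(\tb,\td)$ were disjoint from $Z(\ta,\tb)$, then $Z(\ta,\td)$ would have
four elements, although a single move joins $\ta,\td$. So the two moves share
a root. If this root is nonreal the claim is clear. If it is real, then by
Lemma \ref{lem:middle} it has at least six points of $S_\tb\cap S_\td$ on
each side, and the claim follows.

Let $n$ denote an inner level of $\tb$. We expand
$\ip{E^*_n(z)w_{n\pm1}}{w'_n}$ over the irreducible $T(z)$-modules. By the
claim and Lemma \ref{lem:middle}, only the modules of type $\tb$ contribute.
The projection of $W$ to each of them is a scalar multiple of its projection
to $W'$. Hence there is a scalar $\nu_z$, the same for both signs, such that
\begin{equation}\label{eq:nu}
\ip{E^*_n(z)w_{n\pm1}}{w'_n}=\nu_z\ip{w_{n\pm1}}{w_n'}.
\end{equation}
Both inner products on the right are nonzero, by Lemma
\ref{lem:move}{\it (iii)} and since $\lc(G^{\ta\tb})>0$.

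Multiply (\ref{eq:nu}) by $F_y(x,z)$ and sum over $z$. At $t\in\Gamma_n(y)$
the diagonal matrix $\sum_zF_y(x,z)E_n^*(z)$ has the entry $(F_y\one_M)(x)$,
where $C,M,B$ refer to the base vertex $y$. If $w_{n-1}(t)w_n'(t)\ne0$ then
$x\in C(t)$. If $w_{n+1}(t)w'_n(t)\ne0$ then $x\in B(t)$. By Lemma
\ref{lem:weight}{\it (ii)},
\[
\kappa_n=\sum_zF_y(x,z)\nu_z=\kappa_n'.
\]
This holds at every inner level of $\tb$, contrary to Lemma
\ref{lem:weight}{\it (iii)}. \qed

\section{High moves and low moves}

Suppose that some high move involves a type whose support has at least $50$
points. Among the types involved in high moves choose $\ta$ with $|S_\ta|$
maximal. Let $p>\tau$ denote the two largest points of $S_\ta$. Let
$\mathcal N$ denote the set of types joined to $\ta$ by a high move. For
$\tb\in\mathcal N$ we normalize so that $u^{\ta\tb}(p)>0$. In this section,
levels and Jacobi data without a label refer to $\ta$.

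\begin{lemma}\label{lem:sign}
With the above notation, the following (i), (ii) hold.
\begin{enumerate}
\item For $\tb\in\mathcal N$ we have $u_0^{\ta\tb}(n)<0$ at all but at most
three inner levels $n$.
\item There is an inner level $n$ such that $u_0^{\ta\tb}(n)<0$ for all
$\tb\in\mathcal N$.
\end{enumerate}
\end{lemma}
\proof {\it (i)} Abbreviate $u=u^{\ta\tb}$. For an inner level $n$ write
$ue^\tb_n=v_-e_{n-1}+u_0(n)e_n+v_+e_{n+1}$. By Lemma \ref{lem:move} this
amounts to the polynomial identity
\begin{equation}\label{eq:conn}
g\,p^\tb_n=v_-p_{n-1}+u_0(n)p_n+v_+p_{n+1}.
\end{equation}
The roots of $g$ are less than $p$ and $g(p)>0$, so $v_+>0$. Also $v_-v_+>0$.
Call a sequence $\psi$ {\em null} whenever
$v_-\psi_{n-1}+u_0(n)\psi_n+v_+\psi_{n+1}=0$ for all inner $n$. If a null
sequence has the same strict sign at $n-1,n,n+1$, then $u_0(n)<0$.

If $u(\tau)=0$ then $\psi_n=e_n(\tau)$ is null. Assume instead that
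$u(\tau)\ne0$. Then $\tau\in S_\tb$, and since the move is high both roots
lie strictly between $\tau$ and $p$. So $S_\ta\subseteq S_\tb$, and
$S_\ta=S_\tb$ by maximality. For each root $\xi$ of $g$, the sequence
$\psi_n=p_n(\xi)$ is null by (\ref{eq:conn}). Reversing the order of the
levels replaces each of $m_\ta,m_\tb$ by a multiple of its reciprocal, times a
function which depends only on the support. This interchanges $g,g'$ up to
scalars. So each root of $g'$ gives a null sequence in the same way, from the
polynomials of the reversed matrix.

In all cases the null sequence is a Sturm sequence at a point $\ge\tau$. It
therefore changes sign at most once and has at most one zero. This gives
{\it (i)}.

\medskip
\noindent {\it (ii)} Let $n_0$ denote a middle level. By interlacing, at most
one of the blocks of $J$ on the levels $<n_0$ and $>n_0$ has an eigenvalue
greater than $\tau$. Reversing the levels if necessary, we may assume that
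the block on the levels $>n_0$ has none. Put $t_n=\tau-\alpha_n$. Then
\begin{equation}\label{eq:t}
t_n>0,\qquad \beta_n^2\le t_nt_{n+1}\qquad(n>n_0).
\end{equation}
From now on $n$ denotes an inner level greater than $n_0+1$; there are at
least twenty of these. The types $\tb$ with $u(\tau)=0$ share one null
sequence, so together they exclude at most three values of $n$. If
$u(\tau)\ne0$ and $g'$ has a root, then the corresponding null sequence is
positive on the levels $\ge n_0$, and no $n$ is excluded.

It remains to consider the types $\tb$ for which $g$ has both roots
$\xi,\xi'$, with $\tau<\xi,\xi'<p$. Let $\lambda_n$ denote the largest
eigenvalue of the block on the levels $\le n$, and put
$\mu_n=\lambda_n-\tau$. We claim that if $u_0(n)\ge0$, then
\begin{equation}\label{eq:E}
\mu_{n-1}\ge2\max(\mu_{n-2},0)+t_n.
\end{equation}

Let $P_n$ denote the monic multiple of $p_n$. By (\ref{eq:conn}) and the
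three-term recurrence,
\[
(\theta-\xi)(\theta-\xi')P_n^\tb=(\theta-\alpha_n+\gamma)P_n+\kappa P_{n-1}
\]
for some scalars $\gamma\ge0$ and $\kappa$. Let
$x_1=\lambda_{n-1}>x_2>\cdots$ denote the zeros of $P_n$; we have
$x_2\le\tau$. The first term on the right has at most one zero greater than
$\tau$, so $\kappa\ne0$. Therefore $P_n$ does not vanish at $\xi,\xi'$. Write
\[
h=P_{n-1}/P_n=\sum_j\frac{s_j}{\theta-x_j},\qquad s_j>0.
\]
The function $\theta-\alpha_n+\gamma+\kappa h$ vanishes at $\xi$ and $\xi'$, so
$\kappa h$ is negative at both. Neither root is less than $\lambda_{n-2}$, for
otherwise $p_{n-1},p_n,p_{n+1}$ would all be negative there. Since $h$ is
negative on $(\lambda_{n-2},x_1)$ and positive beyond $x_1$, the two roots
lie on the same side of $x_1$. Taking the divided difference at $\xi,\xi'$
(the derivative if $\xi=\xi'$) we get
\[
1=\kappa\sum_j\frac{s_j}{(\xi-x_j)(\xi'-x_j)},
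\]
and each term of the sum is positive. Hence $\kappa>0$, both roots are less
than $x_1$, and $\kappa s_1\le(x_1-\xi)(x_1-\xi')$. Now
\[
\xi-\alpha_n\le-\kappa h(\xi)\le\frac{\kappa s_1}{x_1-\xi}\le x_1-\xi'.
\]
Since $\xi,\xi'\ge\max(\lambda_{n-2},\tau)$, this gives (\ref{eq:E}).

Condition (\ref{eq:E}) does not involve $\tb$. To finish the proof, we show
that it cannot hold at both $n-1$ and $n+1$. If it did, then
$\mu_{n-1}>\mu_{n-2}\ge t_{n-1}$ and $\mu_n\ge2\mu_{n-1}$, so that
$\mu_n-\mu_{n-1}>t_{n-1}$. On the other hand
$\lambda_n-\alpha_n=\beta_{n-1}^2h(\lambda_n)$ and $\sum_js_j=1$. By this and
(\ref{eq:t}),
\[
(\mu_n+t_n)(\mu_n-\mu_{n-1})\le\beta_{n-1}^2\le t_{n-1}t_n.
\]
Since $\mu_n>0$, this is a contradiction. \qed

\begin{proposition}\label{prop:good}
Assume $a_1\ne0$. Then no bad move involves a type whose support has at
least $50$ points.
\end{proposition}
\proof Central moves are excluded by Proposition \ref{prop:central}. We
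exclude high moves; the same argument applied to $-A$ excludes low moves.
Suppose there is a high move, and adopt the notation from the start of this
section. Let $\mathcal O$ denote the set of types $\tc\notin\mathcal N$
adjacent to $\ta$ such that $u^{\ta\tc}(p)\ne0$.

Let $\tb\in\mathcal N$ and $\tc\in\mathcal O$. The move between $\ta,\tc$ is
good or low. So each of its roots is greater than $p$, or infinite, or at
most the fourth smallest point of $S_\ta$. The points of $Z(\ta,\tb)$ are less
than $p$ and at least the fourth largest point of $S_\ta$. Therefore
$Z(\ta,\tb)$, $Z(\ta,\tc)$ are separated. We claim that for all $x\sim y$,
\begin{equation}\label{eq:vanish}
\Pi^x_\tc\Pi^y_\tb=0,\qquad\qquad\Pi^x_\tc\Pi^y_\ta\Pi^x_\tb=0.
\end{equation}
The first equation is Lemma \ref{lem:square}{\it (i)}. Suppose the second
fails, so that (\ref{eq:square}) holds.

By Lemma \ref{lem:sign}{\it (i)} there are five consecutive inner levels $n$
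at which all three numbers $u^{\ta\tb}_\delta(n)$ are nonzero. At such a level
the vector $z_n=u^{\ta\tc}e^\ta_n$ is nonzero, since
$G^{\ta\tc}(J_\ta)e_n^\ta\ne0$. So $\td$ exists. Put
$\tilde z_n=u^{\td\tc}e_n^\td$, and note that $u^{\td\tc}_\pm(n)\ne0$. From
(\ref{eq:square}) with $\delta=0$ we get
$u^{\ta\tc}_\pm(n)=\chi_nu_\pm^{\td\tc}(n)$ for some scalar $\chi_n$. Taking
$\delta=-\varepsilon$ we get
$\lambda u^{\td\tb}_\pm(n)=\chi_nu^{\ta\tb}_\pm(n)$. Taking $\varepsilon=0$ we
get $u_0^{\ta\tc}(n)=\chi_nu_0^{\td\tc}(n)$. Thus $z_n=\chi_n\tilde z_n$ and
$\chi_n\ne0$.

The five vectors $\tilde z_n$ are linearly independent. Applying $J_\tc$ to
$z_n=\chi_n\tilde z_n$ at the three middle levels and comparing coefficients,
we find
\[
\alpha_n^\ta=\alpha_n^\td,\qquad
\beta_n^\ta\chi_{n+1}=\beta_n^\td\chi_n,\qquad
\beta^\ta_{n-1}\chi_{n-1}=\beta^\td_{n-1}\chi_n.
\]
So on these three levels $\chi_n$ has a constant value $\chi$, and the blocks
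of $J_\ta,J_\td$ agree. Comparing the inner products of the $z_n$ by means of
(\ref{eq:G2})--(\ref{eq:G0}), we get $G^{\ta\tc}=\chi^2G^{\td\tc}$. These
polynomials have different roots, a contradiction. We now have
(\ref{eq:vanish}).

Pick $x\sim y$ and $\tb\in\mathcal N$ with $\Pi^x_\ta\Pi^y_\tb\ne0$. We
restrict all projections to the eigenspace $E_p\RR^X$. Put $\Pi=\Pi^x_\ta$,
$N=\sum_{\tb\in\mathcal N}\Pi^x_\tb$ and $O=\sum_{\tc\in\mathcal O}\Pi_\tc^x$.
Define $\Pi',N',O'$ in the same way using $y$. Then the symmetric operator
$Y=\Pi-\Pi'$ equals $Y_1+Y_2$, where
\[
Y_1=\Pi N'-N\Pi',\qquad\qquad Y_2=\Pi O'-O\Pi'.
\]
By (\ref{eq:vanish}) the products $N'O$, $O'N$, $N'\Pi O'$, $N\Pi'O$ are
zero. Consequently $Y_1^tY_2=0$ and $\tr(Y_1Y_2)=0$. Now
$\tr(Y_1^2)=\tr(Y_1Y)=\tr(Y_1^tY)=\tr(Y_1^tY_1)$, so $Y_1$ is symmetric.
Therefore
\[
N'\Pi+N\Pi'=Y_1^t\Pi-Y_1\Pi'=Y_1^tY=Y_1^tY_1
\]
is positive semidefinite.

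Take $n$ from Lemma \ref{lem:sign}{\it (ii)}. The operator
$R=E_pE^*_n(x)E^*_n(y)E_p$ is positive semidefinite, because
$E^*_n(x)E^*_n(y)$ is an orthogonal projection. So
$\tr\bigl(R(N'\Pi+N\Pi')\bigr)\ge0$. We compute this trace using irreducible
decompositions at $x$ and $y$. It has one term for each move between a
summand of type $\ta$ and a summand of a type $\tb\in\mathcal N$. If the
projection is $s\,u^{\ta\tb}$, then the term is
\[
s^2\,u^{\ta\tb}(p)\,e^\ta_n(p)\,e_n^\tb(p)\,u_0^{\ta\tb}(n).
\]
Since $p$ is the largest point of both supports, $e^\ta_n(p)$ and $e_n^\tb(p)$
are positive. So every term is negative, and there is at least one term. This
is a contradiction. \qed

\section{The proof of Theorem \ref{thm:main}}

\noindent{\bf Proof of Theorem \ref{thm:main}{\it (i)}.}
Call a type {\em long} whenever its support is an interval with at least $50$
points. We claim that every other type has its support inside an interval
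with at most $49$ points. We use induction on the endpoint. The primary type
is long. Otherwise let $\ta,\tb$ be as in Lemma \ref{lem:descent}; we may
assume $\tb$ is long. The move is good by Proposition \ref{prop:good}, so
$S_\ta$ arises from $S_\tb$ by deleting points at the ends. Thus $S_\ta$ is an
interval, and the claim follows. By Propositions \ref{prop:compare} and
\ref{prop:good},
\begin{equation}\label{eq:band}
q^1_{ij}=0\qquad\mbox{whenever }|i-j|\ge50.
\end{equation}

Let $\ta$ denote any type. Let $\theta_i$ and $\theta_j$ denote the greatest
and least points of $S_\ta$. The terms of
$\sum_n\sigma_n(\theta_D)e_n^\ta(\theta_i)e_n^\ta(\theta_j)$ all have the same
strict sign. So $q^D_{ij}\ne0$ by (\ref{eq:krein}), and hence
\begin{equation}\label{eq:ends}
q^i_{jD}\ne0.
\end{equation}

Suppose $\theta_1\in S_\ta$. Then $i\le1$, so $j\ge D-49$ by (\ref{eq:band}),
(\ref{eq:ends}). Thus $\ta$ is long. Proposition \ref{prop:compare} now gives
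$q^1_{1l}=0$ for $l\ge3$. Since $q^1_{12}\neq0$, it follows that
$\sigma_n(\theta_2)$ is a quadratic polynomial in $\sigma_n$. By this and
(\ref{eq:band}) we have $q^2_{lD}=0$ for $l<D-98$.

Suppose $\theta_2\in S_\ta$. Then $i\le2$, so $j\ge D-98\ge52$ by
(\ref{eq:ends}). Again $\ta$ is long. Proposition \ref{prop:compare} gives
$q^1_{2l}=0$ for $l\ge4$.

\medskip
We now derive the Askey-Wilson relation (\ref{aw2}) on the primary module,
along the lines of \cite[Sections 4, 5]{TV}. Identify this module with the
space of sequences indexed by $0,1,\ldots,D$. Then $A$ acts by the left side
of (\ref{eq:cos}), and $A^*$ acts as multiplication by $\sigma_n$. Let
$\mathcal P_l$ denote the span of $\one,A^*\one,\ldots,A^{*l}\one$. The
$\sigma_n$ are distinct, so $\dim\mathcal P_l=l+1$ for $l\le D$. By what we
have shown, for $l\le3$ the space $\mathcal P_l$ is spanned by
$\sigma(\theta_0),\ldots,\sigma(\theta_l)$, and so it is invariant under $A$.

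Choose a diagonal matrix $\Lambda$ with
$\Lambda_n-\Lambda_{n+1}=\sigma_n\sigma_{n+1}(\sigma_n-\sigma_{n+1})$ for
$0\le n<D$. Then
\[
A^{*2}AA^*-A^*AA^{*2}=\Lambda A-A\Lambda.
\]
Applying this to $\one$ we find $(kI-A)\Lambda\one\in\mathcal P_3$, so
$\Lambda\one\in\mathcal P_3$. Hence $\Lambda$ is a polynomial in $A^*$ of
degree at most $3$. So there are scalars $s_1,s_2,s_3$ such that
\[
\sigma_n\sigma_{n+1}=s_3(\sigma_n^2+\sigma_n\sigma_{n+1}+\sigma_{n+1}^2)
+s_2(\sigma_n+\sigma_{n+1})+s_1,\qquad0\le n<D.
\]
If $s_3=0$, then subtracting consecutive equations gives
$\sigma_1=s_2=\sigma_2$, which is false. Dividing by $s_3$, we obtain scalars
$\beta,\gamma^*,\varrho^*$ for which the left side of (\ref{aw2}) is a diagonal
matrix. This matrix sends $\one$ into $\mathcal P_2$, so it is a polynomial in
$A^*$ of degree at most $2$. We now have (\ref{aw2}).

Applying (\ref{aw2}) to $A^{*l}\one$ and using induction, we find that every
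$\mathcal P_l$ is invariant under $A$. So $\mathcal P_l$ is spanned by $l+1$
of the cosine sequences. Since $q^1_{l,l+1}\ne0$ for all $l$, induction shows
that these are $\sigma(\theta_0),\ldots,\sigma(\theta_l)$. From
$A^*\mathcal P_i\subseteq\mathcal P_{i+1}$ we get $q^1_{ij}=0$ for $j\ge i+2$.
Therefore $\Gamma$ is $Q$-polynomial. \qed

\noindent The triangle-free case needs only the method of Section 4, and no
lower bound on the diameter beyond $D\ge4$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}{\it (iii)}.}
Let $X^+$ denote one part of $\Gamma$. The eigenvalues of $A^2$ on $\RR^{X^+}$
are $\lambda_i=\theta_i^2$ for $0\le i\le D/2$, in decreasing order. Let
$x\in X$ and let $W$ denote an irreducible $T(x)$-module. The space
$W\cap\RR^{X^+}$ is spanned by the levels of one parity, and $A^2$ acts on it
as a Jacobi matrix. We define types and moves for the nonzero spaces of this
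form, with $A^2$ in place of $A$ and with the lowest level in place of the
endpoint.

In a move the lowest levels have opposite parity, so they differ by exactly
one, say $r_\tb=r_\ta+1$. The proof of Lemma \ref{lem:move} now gives a
constant $g'$ and a polynomial $g$ of degree at most one. Hence $u$ is a scalar
multiple of the square root of a polynomial of degree at most one which is
nonnegative on $S_\ta$. Moreover $S_\tb$ arises from $S_\ta$ by deleting at
most one extreme point. By descent as in Lemma \ref{lem:descent}, every
support is an interval in the sequence $\lambda_0,\lambda_1,\ldots$\ .

Let $j\ge i+2$, and let $\ta$ denote the type with lowest level $0$. Suppose
$f_{ij}(\ta)\ne0$. The statements (\ref{eq:fpos})--(\ref{eq:concave}) hold as
before, with the functions $u$ and $e_n$ evaluated at the $\lambda_l$. By
(\ref{eq:eigen}) and since $\theta_1\ne0$, there is a type $\tb$ adjacent to
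$\ta$ with $f_{ij}(\tb)\ne0$. For this move $g$ is a multiple of $\lambda$ if
$\tb$ comes from a primary module, and $g(k^2)=0$ otherwise. In both cases $g$
is not constant, so the last term in (\ref{eq:concave}) is positive. We obtain
a contradiction as in Proposition \ref{prop:compare}.

Thus $f_{ij}(\ta)=0$ for $j\ge i+2$, and $f_{i,i+1}(\ta)>0$. The sequences
$(\sigma_{2n}(\theta_i))_n$ are the cosine sequences of the halved graph on
$X^+$. So $f_{ij}(\ta)$ is a positive multiple of the Krein parameter
$q^1_{ij}$ of that graph, and the result follows. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}{\it (ii)}.}
By \cite{DT} we have $a_1=\cdots=a_{D-1}=0$, and so $a_D\ne0$. Hence the
bipartite double of $\Gamma$ is distance-regular with diameter $2D+1$
\cite[Theorem 1.11.1]{BCN}. The two copies of $\Gamma_n(x)$ lie at distances
$n$ and $2D+1-n$ from a copy of $x$. So for each irreducible $T(x)$-module
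$W$, the module $W\otimes\RR^2$ has dimension at most one at each level.
Therefore the double is thin. By {\it (iii)} its halved graph is
$Q$-polynomial. This halved graph is the distance-two graph of $\Gamma$. It
has diameter $D$, so it has the same Bose-Mesner algebra as $\Gamma$. Hence
$\Gamma$ is $Q$-polynomial. \qed

\section{Concluding remarks}

We close with two examples concerning the hypotheses of Theorem
\ref{thm:main}.

\begin{example}\rm
The doubled Odd graphs of large diameter are thin and bipartite, and they are
not $Q$-polynomial. Their halved graphs are Johnson graphs. So in part
{\it (iii)} we cannot replace the halved graphs by $\Gamma$.
\end{example}

\begin{example}\rm
The line graph of the Heawood graph has intersection array
$\{4,2,2;1,1,2\}$. It is primitive, has $a_1=1$, and is not $Q$-polynomial.
The stabilizer of a vertex is dihedral of order $16$, and it acts on the
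three nontrivial subconstituents as on the vertices of a square, an octagon
and an octagon. These permutation representations are multiplicity-free, so
the graph is thin. Hence some bound on the diameter is needed in part
{\it (i)}. We have not tried to find the best one.
\end{example}

\end{document}
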